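\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\GA}{{\rm GA}}
\newcommand{\TA}{{\rm TA}}
\newcommand{\EA}{{\rm EA}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Alt}{{\rm Alt}}
\newcommand{\sg}{{\rm sg}}
\newcommand{\gy}{{\rm gy}}
\newcommand{\id}{{\rm id}}
\newcommand{\ov}{\overline}

\begin{document}
\title{Polynomial automorphisms and profinite tameness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\emph{Abstract.}
Let $g$ be a polynomial automorphism of an affine space over a field with $q$
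elements. We show that after adding one variable (two if $q=2$), the permutation
induced by $g$ on the points over any finite extension is also induced by a tame
automorphism. No variable has to be added if $q$ is odd and prime to the degree
of the extension, or if $q$ is large compared to the degree of $g$. We also show
that for odd $q$, the sign of $g$ on the rational points is the quadratic
character of its Jacobian.
\end{quote}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:Intro}
The structure theory of polynomial automorphisms goes back to Jung \cite{Jung}
and van der Kulk \cite{vdK}. They showed that every automorphism of the affine
plane over a field is tame, that is, a product of linear and elementary
automorphisms. Shestakov and Umirbaev \cite{SU} proved that this fails in
dimension three and characteristic zero. The stable tameness problem asks whether
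every automorphism at least becomes tame when one adds variables on which it acts
trivially (see \cite{BEW}).

Over a finite field $k=\F_q$, there is a simple test for tameness. An
automorphism of $\A^n_k$ permutes the finite set $\F_{q^m}^n$ for every $m\ge1$,
and one can ask whether some tame automorphism induces the same permutation.
Maubach \cite{Mau-1} determined the tame permutations for $m=1$, and he proposed
in \cite{Mau-2} to search for wild automorphisms in characteristic two by looking
at their signs. Hakuta \cite{Hak} computed the signs of elementary and affine
automorphisms. More recently, Blanc \cite[Lemma~3.4, Remark~3.5]{Blanc} observed
that for every $q>2$, an automorphism with Jacobian one which is odd on $k^n$
would be wild. He left open whether there is such an automorphism.

The case of general $m$ was taken up by Maubach and Willems \cite{MW} and by
Maubach and Rauf \cite{MR}. They found that the Nagata automorphism and many
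other candidates for wildness pass the test for every $m$. This raised the
question whether all automorphisms do so. In the language of \cite{MR}, the
question is whether the tame group is dense in the profinite automorphism group.

All these results concern automorphisms of a known shape. Since no explicit
generators of the automorphism group are available in dimension at least three,
they say nothing about a general automorphism.

\subsection{Main results and consequences}\label{sec:MR}
In this paper, we answer the stable form of the density question, and we answer
the question itself in a large range. Our proofs apply to every automorphism in
every dimension.

Let $p$ be the characteristic of $k$. We write $\GA_n(k)$ for the automorphism
group of $\A^n_k$ and $\TA_n(k)$ for its tame subgroup. We let $\pi_m(g)$ be the
permutation of $\F_{q^m}^n$ induced by $g\in\GA_n(k)$. We shall say that $g$ is
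{\sl profinitely tame} if $\pi_m(g)\in\pi_m(\TA_n(k))$ for all $m\ge1$.

\begin{thm}\label{thm:Intro-1}
Let $g\in\GA_n(\F_q)$. Let $r=1$ if $q>2$ and $r=2$ if $q=2$. Then
$g\times\id_{\A^r}$ is profinitely tame.
\end{thm}

In particular, the permutations induced over finite extensions can never provide
a counterexample to stable tameness. Our second result says that the extra
variables are often unnecessary. We set $\Delta(g)=\deg(g)\deg(g^{-1})$.

\begin{thm}\label{thm:Intro-2}
Let $m,n\ge1$ be two integers. Then the following hold.
\begin{enumerate}
\item
If $q$ is odd and prime to $m$, then $\pi_m(\GA_n(\F_q))=\pi_m(\TA_n(\F_q))$.
\item
Every $g\in\GA_n(\F_q)$ with $\Delta(g)(\Delta(g)+1)<q$ is profinitely tame.
\end{enumerate}
\end{thm}

By (2), every automorphism is profinitely tame over all sufficiently large finite
extensions of its field of definition. The next result settles the question of
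Blanc in odd characteristic. For linear maps, it is the classical lemma of
Zolotarev and Frobenius.

\begin{thm}\label{thm:Intro-3}
Let $q$ be odd and let $g\in\GA_n(\F_q)$ have Jacobian determinant
$J(g)\in\F_q^{\times}$. Then the sign of $g$ on $\F_q^n$ is $J(g)^{(q-1)/2}$.
\end{thm}

We now state some consequences of these theorems and their proofs. The first is a
complete description of the permutations which occur. We refer to
\S~\ref{sec:SG} for the invariants $\sg_d$ and $\gy_d$.

\begin{cor}\label{cor:Image}
Let $n\ge3$ and let $q$ be odd and prime to $m$. A permutation of $\F_{q^m}^n$ is
induced by an element of $\GA_n(\F_q)$ with Jacobian one if and only if it
commutes with the Frobenius and its invariants $\sg_d$ and $\gy_d$ are trivial
for all $d\mid m$.
\end{cor}

If one looks only at closed points, there is no restriction on their degrees.

\begin{cor}\label{cor:Closed}
Let $q$ be odd and let $g\in\GA_n(\F_q)$. For any finite set $\Sigma$ of closed
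points of $\A^n_{\F_q}$, there is $h\in\TA_n(\F_q)$ such that $h(x)=g(x)$ for all
$x\in\Sigma$.
\end{cor}

\begin{cor}\label{cor:Jacobi}
Let $N\ge3$ be odd and let $g$ be a polynomial automorphism of $\A^n_{\Z/N}$.
Then the sign of $g$ on $(\Z/N)^n$ is the Jacobi symbol $\left(\frac{J}{N}\right)$,
where $J$ is the Jacobian determinant of $g$ at the origin.
\end{cor}

\subsection{Comments and questions}\label{sec:Comments}
(1) We do not settle the unstable density question in full. What remains of it
is a question about invariants of $p$-power order over fields which are small
compared to the degree. This includes Maubach's parity problem in characteristic
two, which Theorem~\ref{thm:Intro-2} decides only under its degree bound.

\begin{ques}
Let $q>2$ and let $g\in\GA_n(\F_q)$ have Jacobian one. Are the $p$-primary parts
of $\sg_d(g)$ and $\gy_d(g)$ trivial for all $d$?
\end{ques}

(2) Several of our tools are borrowed. The sign and gyration numbers come from
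the work of Boyle and Krieger \cite{BK} in symbolic dynamics. The deformation of
an automorphism to its linear part is the usual Alexander trick. The covering
in \S~\ref{sec:Large} is modelled on Lang's covering \cite{Lang}, and
Lemma~\ref{lem:Krasner} is a variant of Krasner's lemma. To prove a statement for
high powers of the Frobenius and then extrapolate by the trace formula is a device
of Deligne and Lusztig \cite[\S~3]{DL}. Results close to
Proposition~\ref{prop:Tame} can be found in \cite{MR} and \cite{CK}.

\subsection{An outline of the paper}\label{sec:Outline}
In \S~\ref{sec:Prelim}, we write the sign and gyration numbers as norms and
study what happens to them when a variable is added. We show in
\S~\ref{sec:Tame} that a permutation is induced by a tame automorphism as soon as
these invariants are trivial.

The main work is done in Sections~\ref{sec:Large} and~\ref{sec:Descent}. Over a
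large field, we deform the set of rational points to a finite {\'e}tale covering
of the affine plane. The given automorphism is the monodromy of this covering
along a loop formed by two rational curves. We bound the ramification at infinity
and deduce that the norm of the covering is trivial. In \S~\ref{sec:Descent}, we
show that the norms of order prime to $p$ are periodic under extension of the
base field. This removes the assumption on its size. We combine these results in
\S~\ref{sec:Proofs}.

\section{The sign and gyration numbers}\label{sec:Prelim}
In this section, we define the invariants that we have to compute and put them
in a form which makes sense over every extension of the base field.

\subsection{Notations}\label{sec:Notations}
We fix $k=\F_q$ of characteristic $p$ and an algebraic closure $\ov{k}$. We let
$k_m\subset\ov{k}$ be the extension of degree $m$. For a vector $x$ and a power
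$Q$ of $q$, we write $x^Q$ for the vector of $Q$-th powers of its coordinates.
We let $F(x)=x^q$. An orbit will mean an orbit of $F$ unless another group is
named.

An automorphism is elementary if it adds to one coordinate a polynomial in the
other coordinates. The elementary automorphisms generate a subgroup
$\EA_n(k)\subset\TA_n(k)$ which contains ${\rm SL}_n(k)$ and the translations. We
shall call an automorphism {\sl normalized} if it fixes the origin and its
differential at the origin is the identity. Every $g\in\GA_n(k)$ can be written
as
\begin{equation}\label{eqn:Normal}
g=\alpha\circ g',
\end{equation}
where $\alpha$ is affine and $g'$ is normalized. We have $J(\alpha)=J(g)$ and
$\Delta(g')=\Delta(g)$.

\subsection{The norm of an equivariant permutation}\label{sec:Norm}
Let $\Gamma$ be a finite group and let $\chi\colon\Gamma\to A$ be a homomorphism
to a finite cyclic group. Let $S$ be a finite set with a free action of $\Gamma$,
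and let $s_1,\ldots,s_N$ represent the $\Gamma$-orbits. For
$w\in\Aut_{\Gamma}(S)$, we write $w(s_i)=\gamma_is_{\sigma(i)}$ and set
\[
\nu_{\chi}(w)=\prod_{i=1}^N\chi(\gamma_i)\in A.
\]
Suppose that $\theta$ is a map from $S$ to an abelian group containing $A$ such
that $\theta(\gamma s)=\chi(\gamma)\theta(s)$. Such maps clearly exist, and we
have
\begin{equation}\label{eqn:Norm}
\nu_{\chi}(w)=\prod_{s\in\Gamma\backslash S}\frac{\theta(ws)}{\theta(s)}.
\end{equation}
Each factor depends only on the $\Gamma$-orbit of $s$. It follows that
$\nu_{\chi}$ is independent of the representatives and is a homomorphism.

\subsection{The invariants}\label{sec:SG}
Let $X_d\subset\ov{k}^n$ be the set of points whose orbit has exactly $d$
elements. The group $\Z/d$ acts freely on $X_d$ through $F$. We let
$W_d=\Aut_{\Z/d}(X_d)$. Then $\pi_m$ is a homomorphism
$\GA_n(k)\to\prod_{d\mid m}W_d$. We define
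\[
\sg_d\colon W_d\to\{\pm1\}\quad\mbox{and}\quad\gy_d\colon W_d\to\Z/d
\]
by letting $\sg_d(w)$ be the sign of $w$ on the set of orbits and
$\gy_d(w)=\nu_{\id}(w)$. We let $W^0_d$ be the common kernel of these two
homomorphisms.

By a {\sl linear datum}, we shall mean a quadruple $(V,\Gamma,\chi,G)$. Here $V$
is a finite-dimensional linear representation of $\Gamma$ over $k$, regarded as an
affine space, $\chi$ is as in \S~\ref{sec:Norm}, and $G$ is a normalized
polynomial automorphism of $V$ which commutes with $\Gamma$. We let
$V^o\subset V$ be the open set of points with trivial stabilizer. For $b\ge1$, we
set
\[
\nu_b(G)=\nu_{\chi}\big(G|_{V^o(k_b)}\big)\in A.
\]

\begin{lem}\label{lem:Model}
Let $g\in\GA_n(k)$ be normalized and let $d\ge1$. Then each of $\gy_d(g)$ and
$\sg_d(g)$ is equal to $\nu_1(G)$ for a linear datum with
$\Delta(G)\le\Delta(g)$.
\end{lem}
\begin{proof}
We let $V$ be the $k$-vector space $k_d^n$, so that $V(R)=(R\otimes_kk_d)^n$ for
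a $k$-algebra $R$. The polynomials which define $g$ give a normalized
automorphism $G$ of $V$ with $\Delta(G)\le\Delta(g)$. Since their coefficients lie
in $k$, it commutes with $\Gamma={\rm Gal}(k_d/k)=\Z/d$. We have $V^o(k)=X_d$.
This proves the lemma for $\gy_d$.

For $\sg_d$, we take $V\oplus V$ with the automorphism $G\times G$ and the group
$(\Gamma\times\Gamma)\rtimes S_2$. We let $\chi$ be the sign character of $S_2$.
A $k$-point $(x,y)$ has trivial stabilizer exactly when $x$ and $y$ lie in two
different orbits in $X_d$. We order these orbits totally. We let $\theta(x,y)$ be
$1$ if the orbit of $x$ precedes that of $y$, and $-1$ otherwise.
Then~\eqref{eqn:Norm} gives the parity of the number of inversions of $g$ on the
set of orbits.
\end{proof}

\subsection{The effect of adding variables}\label{sec:Stab}
For a power $Q$ of $p$, we set
\[
M(Q,e)=\frac1e\sum_{i\mid e}\mu(e/i)Q^i.
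\]
By M{\"o}bius inversion, the map $F^d$ has $M(q^{rd},e)$ orbits of length $e$ on
$\ov{k}^r$.

\begin{lem}\label{lem:Stab}
Assume that $q^r>2$. Let $w$ be any permutation of $\ov{k}^n$ which commutes with
$F$. Then the permutation $w\times\id$ of $\ov{k}^n\times\ov{k}^r$ has the
property that $\sg_L(w\times\id)$ and $\gy_L(w\times\id)$ have order prime to $p$
for all $L\ge1$.
\end{lem}
\begin{proof}
For the sign, we can assume that $p=2$. Then $4$ divides $q^r$. Let $2^v$ be the
exact power of $2$ dividing $e$. If $\mu(e/i)\neq0$, we have
$2i\ge\max(2,2^v)>v$. Hence $M(q^r,e)$ is even for every $e$. This means that
$\ov{k}^r$ is a disjoint union of two isomorphic $F$-sets. It follows that
$\sg_L(w\times\id)=1$.

We now consider $\gy_L(w\times\id)$. This is a homomorphism in $w$ which factors
through $\prod_{d\mid L}W_d$. We can therefore assume that $w$ is either an
involution which exchanges two orbits of length $d$, or acts as $F$ on one orbit
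$O$ of length $d$, and that it fixes all other points. In the first case, we can
choose a set of representatives which is stable under $w\times\id$. The gyration
number is then zero.

In the second case, suppose first that $p$ divides $L/d$. The points of
$O\times\ov{k}^r$ with orbit length $L$ form a union of sets $O\times O'$, where
$O'$ is an orbit whose length $e$ satisfies ${\rm lcm}(d,e)=L$. The integers $e$
and $L$ then have the same $p$-part. We apply~\eqref{eqn:Norm} to the projection
$\theta\colon O\times O'\to O'\cong\Z/e$, which is invariant under $w\times\id$.
It shows that the contribution of $O\times O'$ vanishes modulo $e$.

Suppose next that $p$ does not divide $L/d$. We apply~\eqref{eqn:Norm} to the
projection to $O\cong\Z/d$. It shows that $\gy_L(w\times\id)$ is congruent modulo
$d$ to the number of orbits of length $L$ in $O\times\ov{k}^r$. This number is
$M(q^{rd},L/d)$. It is divisible by $q^{rd}$, because $L/d$ is prime to $p$. In
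particular, it is divisible by the $p$-part of $d$, which is also that of $L$.
This proves the lemma.
\end{proof}

\section{The tame permutations}\label{sec:Tame}
We assume in this section that $n\ge3$. Our goal is the following.

\begin{prop}\label{prop:Tame}
For every $m\ge1$, the group $\pi_m(\EA_n(k))$ contains $\prod_{d\mid m}W^0_d$.
\end{prop}

We fix $m$ and a divisor $d$ of $m$, and write $E=\pi_m(\EA_n(k))$. Let
$a,b,c\in X_d$ lie in distinct orbits. We let $[a,b,c]$ denote the product of the
$d$ disjoint $3$-cycles $(F^ja,F^jb,F^jc)$. We regard it as a permutation of
$k_m^n$.

\begin{lem}\label{lem:Gen}
The elements $[a,b,c]$ generate $W_d^0$.
\end{lem}
\begin{proof}
They lie in $W^0_d$, and their images generate the alternating group on the set
of orbits. There are at least three orbits. The product $[a,b,c]^{-1}[a,b,Fc]$
acts as $F$ on the orbit of $b$ and as $F^{-1}$ on the orbit of $c$. It fixes all
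other points. Such products generate the subgroup of $W^0_d$ which preserves each
orbit.
\end{proof}

\begin{lem}\label{lem:Prim}
Suppose that $e\mid d$ and $k_d=k_e(y)$. Then $k_d=k(y+c)$ for some $c\in k_e$.
\end{lem}
\begin{proof}
Let $\ell$ be a prime divisor of $d$. If $k_e\subset k_{d/\ell}$, then no element
$y+c$ lies in $k_{d/\ell}$. Otherwise, we have $k_e\cap k_{d/\ell}=k_{e/\ell}$,
and at most $q^{e/\ell}$ of these elements lie in $k_{d/\ell}$. We are done
because $\sum_{\ell\mid e}q^{e/\ell}<q^e$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Tame}]
Let $v_1,\ldots,v_n$ be the standard basis of $k^n$. Let $a\in k_m^n$, and let $s$
lie in the field generated over $k$ by the coordinates $a_j$ with $j\ne i$. We let
$\epsilon(a,i,s)$ be the permutation of $k_m^n$ which translates each line
$F^j(a)+k_mv_i$ by $s^{q^j}v_i$ and fixes all other points. It belongs to $E$.
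Indeed, every $F$-equivariant function $k_m^{n-1}\to k_m$ is given by a polynomial
over $k$, by the uniqueness of the interpolating polynomial of degree less than
$q^m$ in each variable.

We shall use two standard facts. If the supports of two permutations $\alpha$ and
$\beta$ meet in a single point $a$, then $\alpha\beta\alpha^{-1}\beta^{-1}$ is a
$3$-cycle on $\{a,\alpha a,\beta a\}$. Furthermore, a family of $3$-cycles whose
supports form a connected covering of a finite set $P$ generates $\Alt(P)$.

Suppose first that $d=1$. The commutators of $\epsilon(a,i,s)$ and
$\epsilon(a,j,s')$ give $3$-cycles on $\{a,a+sv_i,a+s'v_j\}$ for all $a\in k^n$,
$i\ne j$ and $s,s'\in k^{\times}$. These generate $\Alt(k^n)=W_1^0$.

We now let $d\ge2$. We choose a generator $\omega$ of $k_d$ over $k$ and set
$P=\{x\in k_d^n\mid x_n=\omega\}$. The points of $P$ lie in distinct orbits in
$X_d$. Let $a\in P$, let $i,j<n$ be distinct and let $s,s'\in k_d^{\times}$. The
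$d$ hyperplanes $x_n=\omega^{q^h}$ are disjoint, and each is preserved by
$\epsilon(a,i,s)$ and $\epsilon(a,j,s')$. Computing the commutator on each of
them, we get $[a,a+sv_i,a+s'v_j]\in E$. Hence $E$ contains $\Alt(P)$, acting
equivariantly on the conjugates of $P$ and trivially elsewhere. By
Lemma~\ref{lem:Gen}, it remains to show that any three points of $X_d$ in distinct
orbits can be moved into $P$ by an element of $E$.

We move them one at a time. Suppose that $B\subset P$ has at most two elements
and that the orbit of $y\in X_d$ does not meet $B$. By Lemma~\ref{lem:Prim}, there
is $c\in k(y_2,\ldots,y_n)$ such that $y_1+c$ generates $k_d$. The element
\[
\tau=\epsilon(y+cv_1,n,\omega-y_n)\circ\epsilon(y,1,c)
\]
of $E$ takes $y$ into $P$. Its two factors move at most $d$ and $q^d$ points of
$P$, respectively. Since $|P|\ge q^{2d}\ge q^d+d+3$, it fixes at least three points
of $P$. The orbit of $y$ meets $P$ in at most one point, and $\Alt(P)$ is
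$3$-transitive. We can therefore find $\sigma\in\Alt(P)$ which fixes $y$ and takes
$B$ to fixed points of $\tau$. Then $\tau\sigma$ takes $B\cup\{y\}$ into $P$. This
finishes the proof.
\end{proof}

\section{The case of large fields}\label{sec:Large}
We fix a linear datum $(V,\Gamma,\chi,G)$ and a $k$-basis of $V$. We write
$H=G^{-1}$ and $\Delta=\Delta(G)$. We shall prove the following in this section.

\begin{prop}\label{prop:Large}
If $Q=q^b$ is greater than $\Delta(\Delta+1)$, then $\nu_b(G)=1$.
\end{prop}

\subsection{A covering of the plane}\label{sec:Cover}
We work over $\ov{k}$ and assume that $Q>\Delta(\Delta+1)$. As $G$ is normalized,
the formulas
\[
G_t(x)=t^{-1}G(tx)\quad\mbox{and}\quad H_t(x)=t^{-1}H(tx)
\]
define mutually inverse $\Gamma$-equivariant automorphisms of $V$ over $k[t]$. We
have $G_0=\id$ and $G_1=G$. We consider the closed subscheme
\begin{equation}\label{eqn:Z}
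Z=\{(t,u,x)\mid x^Q=H_u(G_t(x))\}\subset\A^2\times V.
\end{equation}

The right hand side of the equation has degree at most $\Delta<Q$ in $x$. Hence
$Z$ is finite over $\A^2$. The Jacobian matrix of the equations with respect to
$x$ is $-d(H_u\circ G_t)$, which is invertible. Hence $Z$ is {\'e}tale over
$\A^2$. Since the action of $\Gamma$ on $V$ is defined over $k$, it preserves $Z$.
The fixed locus of an automorphism of a finite {\'e}tale covering is open and
closed. It follows that $Z^o=Z\cap(\A^2\times V^o)$ is also finite and {\'e}tale
over $\A^2$. Its fiber over the origin is the free $\Gamma$-set $S=V^o(\F_Q)$.

We let $\sP$ be the $\Aut_{\Gamma}(S)$-torsor over $\A^2$ of equivariant
isomorphisms from $S$ to the fibers of $Z^o$. We let $\sT$ be the $A$-torsor
induced from $\sP$ by $\nu_{\chi}$.

\begin{lem}\label{lem:Loop}
If $\sT$ is trivial, then $\nu_b(G)=1$.
\end{lem}
\begin{proof}
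Over the line $u=t$, the torsor $\sP$ has the section
$\sigma_1(t)\colon s\mapsto(t,t,s)$. Over the curve $u=t^Q$, it has the section
$\sigma_2(t)\colon s\mapsto(t,t^Q,H_t(s))$. Indeed, for $x=H_t(s)$, we have
\[
x^Q=H_{t^Q}(s^Q)=H_{t^Q}(s)=H_{t^Q}(G_t(x)).
\]
Both curves are connected and pass through $(0,0)$ and $(1,1)$. We have
$\sigma_2(0)=\sigma_1(0)$ and $\sigma_2(1)=\sigma_1(1)\circ H|_S$. In a
trivialization of $\sT$, the images of $\sigma_1$ and $\sigma_2$ are constant.
Since they agree at $(0,0)$, they agree at $(1,1)$. We conclude that
$\nu_{\chi}(H|_S)=1$.
\end{proof}

\subsection{The ramification at infinity}\label{sec:Ram}
We let $K=\ov{k}(y)((t^{-1}))$, where $y$ is a new variable. We give $K$ an
absolute value which is trivial on $\ov{k}(y)$ and satisfies $|t|>1$.

\begin{lem}\label{lem:Krasner}
Let $c\in\ov{k}$ and let $s\ge Q-1$ be an integer. Set $t'=t(1+yt^{-s})$. Then the
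fibers of $Z$ over the $K$-points $(t,ct)$ and $(t',ct')$ are
$\Gamma$-equivariantly isomorphic over $K$.
\end{lem}
\begin{proof}
Let $\Omega$ be the completion of an algebraic closure of $K$. We equip
$V(\Omega)$ with the maximum norm. Both $\Gamma$ and the absolute Galois group of
$K$ act on it by isometries.

We set $P=H_c\circ G$, $\tau=t^{Q-1}$ and $\tau'=t'^{\,Q-1}$. The maps $P$ and
$P^{-1}=H\circ G_c$ have coefficients in $\ov{k}$ and degree at most $\Delta$.
Under the substitution $z=tx$, the equation of the first fiber becomes
$z^Q=\tau P(z)$. We treat the second fiber in the same way with $z=t'x$. The
geometric points of the two fibers are thus the fixed points of the maps
\[
\Phi(z)=P^{-1}(z^Q/\tau)\quad\mbox{and}\quad\Phi'(z)=P^{-1}(z^Q/\tau').
\]
We have $|\tau'|=|\tau|$ and $|\tau/\tau'-1|\le|t|^{-s}\le|\tau|^{-1}$.

We let $\rho=|\tau|^{1/(Q-\Delta)}>1$. A fixed point of either map satisfies
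$|z|^Q\le|\tau|\max(1,|z|)^{\Delta}$. It therefore lies in the ball
$B=\{|z|\le\rho\}$. For $z\in B$, we have $|z^Q/\tau|\le\rho^{\Delta}$. On the
ball of radius $\rho^{\Delta}$, the map $P^{-1}$ is Lipschitz with constant
$\rho^{\Delta(\Delta-1)}$. We set $\kappa=\rho^{\Delta^2}/|\tau|$. Then $\kappa<1$
because $\Delta^2<Q-\Delta$. For $z,z_1,z_2\in B$, we get
\[
|\Phi'(z)-\Phi(z)|\le\kappa\quad\mbox{and}\quad
|\Phi'(z_1)-\Phi'(z_2)|\le\kappa|z_1-z_2|^Q.
\]
The second estimate holds for $\Phi$ as well.

Let $z$ be a fixed point of $\Phi$. The closed ball of radius one about $z$ is
contained in $B$. The two estimates show that $\Phi'$ maps this ball to itself and
is a contraction on it. Hence $\Phi'$ has exactly one fixed point $z'$ with
$|z'-z|\le1$. The same holds with $\Phi$ and $\Phi'$ interchanged. It follows that
$z\mapsto z'$ is a bijection between the two sets of fixed points. By its
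uniqueness, it commutes with $\Gamma$ and with the Galois group. This proves the
lemma.
\end{proof}

We shall say that a polynomial over $\ov{k}$ is {\sl reduced} if none of the
monomials occurring in it is a $p$-th power. In particular, its constant term is
zero. By Artin--Schreier theory, every class in
$H^1_{\mbox{\scriptsize{\'e}t}}(\A^j_{\ov{k}},\Z/p)$ is given by an equation
$w^p-w=\Theta$ for a unique reduced polynomial $\Theta$.

\begin{lem}\label{lem:Line}
Let $\psi\in H^1_{\mbox{\scriptsize\rm{\'e}t}}(\A^2_{\ov{k}},\Z/p)$ be a non-zero
class which is invariant under the homotheties by $\F_Q^{\times}$. Then there is
$c\in\ov{k}$ such that the restriction of $\psi$ to the line $u=ct$ is given by a
non-zero reduced polynomial of degree at least $Q-1$.
\end{lem}
\begin{proof}
We write the reduced polynomial of $\psi$ as $\Theta=\sum_j\Theta_j$, with
$\Theta_j$ homogeneous of degree $j$. Its uniqueness implies that
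$\Theta(\lambda t,\lambda u)=\Theta(t,u)$ for $\lambda\in\F_Q^{\times}$. Hence
$\Theta_j=0$ unless $Q-1$ divides $j$. We choose $j$ prime to $p$ such that
$\Theta_{p^ij}\ne0$ for some $i\ge0$, and we let $h$ be the largest such $i$. Then
$j$ is a positive multiple of $Q-1$.

Let $a(c)$ be the coefficient of $t^j$ in the reduced polynomial equivalent to
$\Theta(t,ct)$. We have
\[
a(c)^{p^h}=\sum_{i=0}^h\Theta_{p^ij}(1,c)^{p^{h-i}}.
\]
We claim that the right hand side is a non-zero polynomial in $c$. This is clear
if $h=0$. If $h\ge1$, then all exponents of $c$ in $\Theta_{p^hj}(1,c)$ are prime
to $p$, because $\Theta$ is reduced. All exponents in the other summands are
divisible by $p$. This proves the claim, and any $c$ with $a(c)\neq0$ has the
desired property.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Large}]
By Lemma~\ref{lem:Loop}, it suffices to show that $\sT$ is trivial. By Kummer
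theory, $\A^2_{\ov{k}}$ has no non-trivial cyclic covering of degree prime to $p$.
We can therefore assume that $A$ is a $p$-group. Suppose that $\sT$ is not
trivial. Some multiple $\psi$ of its character $\pi_1(\A^2_{\ov{k}})\to A$ then
has order exactly $p$. We regard $\psi$ as a character with values in $\Z/p$.

For $\lambda\in\F_Q^{\times}$, the map
$(t,u,x)\mapsto(\lambda t,\lambda u,\lambda^{-1}x)$ preserves $Z$ and commutes
with $\Gamma$. Hence $\psi$ satisfies the hypothesis of Lemma~\ref{lem:Line}. We
obtain a line $u=ct$ on which $\psi$ is given by a polynomial
$f(t)=a_st^s+\cdots+a_1t$, where $a_s\ne0$, $p\nmid s$ and $s\ge Q-1$.

Lemma~\ref{lem:Krasner} implies that $\psi$ has the same pull-back to the
$K$-points $(t,ct)$ and $(t',ct')$. There is thus an element $w\in K$ such that
\[
w^p-w=f(t')-f(t)\in sa_sy+t^{-1}\ov{k}(y)[[t^{-1}]].
\]
This forces $|w|\le1$. Its residue $\ov{w}\in\ov{k}(y)$ satisfies
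$\ov{w}^p-\ov{w}=sa_sy$. But this is impossible, since the right hand side has a
simple pole at $y=\infty$, while the order of a pole of the left hand side is
divisible by $p$. This completes the proof.
\end{proof}

\section{Descent to the base field}\label{sec:Descent}
We shall now remove the assumption on the size of the field when the order of $A$
is prime to $p$. We need the following consequence of Grothendieck's trace
formula.

\begin{lem}\label{lem:Trace}
Let $Y$ be a constructible subset of an affine space over $k$. Let $\ell\neq p$ be
a prime and let $j\ge1$. Then $|Y(k_b)|$ modulo $\ell^j$ is a periodic function of
$b\ge1$.
\end{lem}
\begin{proof}
We can assume that $Y$ is locally closed. The trace formula
\cite[Rapport, Th{\'e}or{\`e}me~3.2]{SGA} says that
\[
|Y(k_b)|=\sum_i(-1)^i\,{\rm tr}\big(F^b\mid H^i_c(Y_{\ov{k}},\Q_{\ell})\big).
\]
The Frobenius acts invertibly on the $\Z_{\ell}$-lattice given by the image of
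$H^i_c(Y_{\ov{k}},\Z_{\ell})$. It therefore has finite order modulo $\ell^j$.
\end{proof}

\begin{prop}\label{prop:Period}
Let $(V,\Gamma,\chi,G)$ be a linear datum such that $A$ is an $\ell$-group for a
prime $\ell\ne p$. Then there is an integer $N\ge1$ such that $\nu_b(G)=\nu_1(G)$
whenever $b\equiv1\pmod N$.
\end{prop}
\begin{proof}
We can assume that $A\ne1$. We choose $e$ and an embedding
$A\subset k_e^{\times}$. We let $C$ be the $\ell$-Sylow subgroup of
$k_e^{\times}$. We shall consider only those $b$ which are prime to $e\ell$. In
this case, we have $k_{eb}=k_e\otimes_kk_b$. Moreover, $C$ is also the
$\ell$-Sylow subgroup of $k_{eb}^{\times}$, because
$(q^{eb}-1)/(q^e-1)\equiv b\pmod{\ell}$. We let
$z\mapsto\langle z\rangle$ denote the projection $k_{eb}^{\times}\to C$. Its
kernel is the group of $|C|$-th powers.

For $f\in k_e[V]$, the polynomial
$\theta_f(x)=\sum_{\gamma}\chi(\gamma)^{-1}f(\gamma x)$ satisfies
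$\theta_f(\gamma x)=\chi(\gamma)\theta_f(x)$. These polynomials have no common
zero in $V^o(\ov{k})$. Indeed, given $x\in V^o(\ov{k})$, some $f\in\ov{k}[V]$ is
equal to one at $x$ and vanishes on the rest of its $\Gamma$-orbit. Then
$\theta_f(x)=1$, and so some monomial $f'$ has $\theta_{f'}(x)\neq0$. We choose a
finite list $\theta_1,\ldots,\theta_h$ of these polynomials without a common zero
in $V^o(\ov{k})$. We let $\theta(x)$ be the first non-zero term of
$\theta_1(x),\ldots,\theta_h(x)$. We still have
$\theta(\gamma x)=\chi(\gamma)\theta(x)$.

For $a\in C$, we let $n_a(b)$ be the number of points $x\in V^o(k_b)$ such that
$\langle\theta(Gx)/\theta(x)\rangle=a$. These points form a free $\Gamma$-set. We
apply $\langle-\rangle$ to~\eqref{eqn:Norm}. Since $\nu_b(G)\in C$, we get
\begin{equation}\label{eqn:Count}
\nu_b(G)=\prod_{a\in C}a^{n_a(b)/|\Gamma|}.
\end{equation}

We now consider the pairs $(x,z)\in V^o(k_b)\times k_{eb}$ such that
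\[
\theta(Gx)=a\,z^{|C|}\,\theta(x).
\]
There are exactly $|C|\,n_a(b)$ of them. A $k$-basis of $k_e$ is a $k_b$-basis of
$k_{eb}$. We expand $z$, the polynomials $\theta_i$ and the above equation in such
a basis. This identifies these pairs with $Y_a(k_b)$, for a constructible set
$Y_a$ over $k$ which does not depend on $b$. Let $\ell^j$ be the $\ell$-part of
$|C|^2|\Gamma|$. The class of $|Y_a(k_b)|$ modulo $\ell^j$ determines the class of
$n_a(b)/|\Gamma|$ modulo $|C|$. In view of~\eqref{eqn:Count}, we can take $N$ to
be a common multiple of $e\ell$ and of the periods provided by
Lemma~\ref{lem:Trace}.
\end{proof}

The hypothesis $\ell\ne p$ is essential in Lemma~\ref{lem:Trace}, as one sees from
$Y=\A^1$. This is the source of the restrictions in Theorem~\ref{thm:Intro-2}.
We can now prove our main result on the invariants.

\begin{thm}\label{thm:Main}
Let $g\in\GA_n(k)$ be normalized and let $d\ge1$. Then the following hold.
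\begin{enumerate}
\item
The orders of $\sg_d(g)$ and $\gy_d(g)$ are powers of $p$.
\item
If $q>\Delta(g)(\Delta(g)+1)$, then $\sg_d(g)$ and $\gy_d(g)$ are trivial.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma~\ref{lem:Model}, each invariant has the form $\nu_1(G)$ with
$\Delta(G)\le\Delta(g)$. Part (2) is therefore the case $b=1$ of
Proposition~\ref{prop:Large}. To prove (1), we fix a prime $\ell\ne p$ and compose
$\chi$ with the projection of $A$ to its $\ell$-primary part. For this new datum,
Proposition~\ref{prop:Period} gives arbitrarily large $b$ with
$\nu_1(G)=\nu_b(G)$. We conclude by Proposition~\ref{prop:Large}.
\end{proof}

\section{Proofs of the main results}\label{sec:Proofs}
Throughout this section, we write $g=\alpha\circ g'$ as in~\eqref{eqn:Normal}.
Recall that $\GA_n(k)=\TA_n(k)$ for $n\le2$ by \cite{vdK}. We can therefore assume
that $n\ge3$ in the proofs of Theorems~\ref{thm:Intro-1} and~\ref{thm:Intro-2} and
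of Corollary~\ref{cor:Closed}.

\begin{proof}[Proof of Theorem~\ref{thm:Intro-1}]
The automorphism $g'\times\id_{\A^r}$ is normalized. By Theorem~\ref{thm:Main}(1),
the orders of all its sign and gyration numbers are powers of $p$. By
Lemma~\ref{lem:Stab}, they are also prime to $p$. Hence all these invariants are
trivial. Proposition~\ref{prop:Tame} now implies that
$\pi_m(g'\times\id)\in\pi_m(\EA_{n+r}(k))$ for every $m$. Since $\alpha\times\id$
is tame, we are done.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Intro-2}]
In case (1), the group $\{\pm1\}\times\Z/d$ has order prime to $p$ for each
$d\mid m$. In both cases, Theorem~\ref{thm:Main} therefore shows that
$\pi_m(g')\in\prod_{d\mid m}W^0_d$. We now apply Proposition~\ref{prop:Tame}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Intro-3}]
We have $\sg_1(g')=1$ by Theorem~\ref{thm:Main}(1). It remains to prove the
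formula for generators of the affine group. Translations and transvections have
odd order and Jacobian one. If $\lambda$ generates $k^{\times}$, then
${\rm diag}(\lambda,1,\ldots,1)$ is a product of $q^{n-1}$ disjoint cycles of
length $q-1$. Its sign is thus $-1=\lambda^{(q-1)/2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Image}]
The condition is sufficient by Proposition~\ref{prop:Tame}. Conversely, suppose
that $J(g)=1$. Then $\alpha$ is a product of elements of order $p$. As
$p\nmid2m$, its invariants for $d\mid m$ are trivial. The same holds for $g'$ by
Theorem~\ref{thm:Main}(1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Closed}]
Let $m$ be a common multiple of the degrees of the points of $\Sigma$. The closed
points of degree $d$ are the orbits in $X_d$. By Theorem~\ref{thm:Main}(1), $g'$
permutes them evenly. Every even permutation of these orbits is induced by an
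element of $W^0_d$. Proposition~\ref{prop:Tame} therefore gives
$h'\in\EA_n(k)$ which agrees with $g'$ on the closed points of degree dividing
$m$. We take $h=\alpha\circ h'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Jacobi}]
On a product of sets of odd cardinality, the sign of a product of permutations is
the product of their signs. We can thus assume that $N=p^j$. We argue by induction
on $j$, the case $j=1$ being Theorem~\ref{thm:Intro-3}. For $j\ge2$, the fibers of
$(\Z/p^j)^n\to(\Z/p^{j-1})^n$ are affine spaces under $\F_p^n$. We choose an origin
in each of them. Then $g$ maps each fiber to another one by an affine map whose
determinant is $J$ modulo $p$, since the Jacobian of $g$ modulo $p$ is constant.
The number of fibers and their cardinality are both odd. Hence the sign modulo
$p^j$ is the sign modulo $p^{j-1}$ multiplied by $\left(\frac Jp\right)$. This
finishes the proof.
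\end{proof}

\end{document}
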